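\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title[Lower deviations without Cram\'er transforms]
{Lower deviations of supercritical Galton-Watson processes without Cram\'er
transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galton-Watson process, lower deviation, local limit theorem,
Schr\"oder case, B\"ottcher case}
\subjclass{Primary 60J80; Secondary 60F10}

\begin{abstract}
Let $Z_n$ be a supercritical Galton-Watson process with norming constants
$c_n$. Fleischmann and Wachtel described the decay of $\PP(Z_n=k_n)$ and
$\PP(0<Z_n\le k_n)$ for $k_n=o(c_n)$, assuming only a finite offspring mean.
We give a short proof of their result, in both the Schr\"oder and the
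B\"ottcher case. Like theirs, it starts from the classical limit theorems for
$Z_n$ of order $c_n$. An induction over generations replaces their Fourier and
concentration function estimates, and counting paths replaces their local
central limit theorem for Cram\'er transforms. In the B\"ottcher case we also
identify the unattainable values which must be excluded from the original
statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Normal growth}\label{SS.growth}

Consider a Galton-Watson process $(Z_n)_{n\ge0}$ whose offspring law
$(p_j)_{j\ge0}$ is not a point mass and has mean $m\in(1,\infty)$. We write $f$
for its generating function, $f_n$ for the iterates of $f$, and $q$ for the
extinction probability. Under $\PP_\ell$ there are $\ell\ge0$ ancestors, and
$\PP:=\PP_1$.

We use the Seneta-Heyde theorem in the following form; see Asmussen and Hering
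(1983) \cite[Chapter~3]{AH}. There are constants with
\begin{equation}\label{cn}
c_0=1,\qquad c_n<c_{n+1}\le mc_n,\qquad c_{n+1}/c_n\to m,
\end{equation}
such that $Z_n/c_n$ converges a.s.\ to a finite limit $W$. Under $\PP$, the law
of $W$ consists of an atom of mass $q$ at $0$ and a continuous, strictly
positive density $w$ on $(0,\infty)$. If $\EE Z_1\log Z_1<\infty$, one may take
$c_n=m^n$.

Sorting individuals by their ancestor in generation $r$ gives
\begin{equation}\label{branch}
m^rW=W^{(1)}+\dots+W^{(Z_r)},
\end{equation}
where the $W^{(i)}$ are copies of $W$, independent of each other and of
$Z_0,\dots,Z_r$. Likewise, under $\PP_\ell$ the limit $W$ is a sum of $\ell$
independent copies. It then has mass $q^\ell$ at $0$ and, on $(0,\infty)$, the
continuous density
\begin{equation}\label{wl}
w_\ell:=\sum_{j=1}^{\ell}\binom{\ell}{j}q^{\ell-j}w^{*j}
\ \ge\ \ell q^{\ell-1}w\qquad(\ell\ge1,\ 0^0:=1).
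\end{equation}

\subsection{Local behavior in the normal range, purpose}

\begin{definition}[\textbf{Type and case}]
Put $\mu:=\min\{j:p_j>0\}$ and $d:=\gcd\{j-\mu:p_j>0\}$. The pair $(d,\mu)$ is
the \emph{type} of the offspring law. One speaks of the \emph{Schr\"oder case}
if $\mu\le1$ and of the \emph{B\"ottcher case} if $\mu\ge2$.\hfill$\Diamond$
\end{definition}

The number $\gamma:=f'(q)$ lies in $(0,1)$ in the Schr\"oder case and vanishes
in the B\"ottcher case. All congruences below are modulo $d$. Under $\PP_\ell$
we always have $Z_n\equiv\ell\mu^n$.

The \emph{local limit theorem} of Dubuc and Seneta (1976) \cite{DS}, see also
\cite[\S3.7]{AH}, says that for fixed $\ell\ge1$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{LLT}
\max_{\substack{\varepsilon c_n\le k\le c_n\\ k\equiv\ell\mu^n}}
\bigl|c_n\PP_\ell(Z_n=k)-d\,w_\ell(k/c_n)\bigr|\longrightarrow0
\qquad\text{as }n\to\infty.
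\end{equation}
(It is usually stated along sequences with $k_n/c_n\to x>0$. The form
\eqref{LLT} follows by passing to subsequences, since $w_\ell$ is continuous.)

Statement \eqref{LLT} is not uniform in $\ell$, and it says nothing about
\emph{lower deviations}, that is, about $k=o(c_n)$. These are the subject of the
two main theorems of Fleischmann and Wachtel (2007) \cite{FW}, one for each
case. Our purpose is to derive both theorems by elementary arguments from
\eqref{LLT} and the facts in Section~\ref{SS.growth}, all of which are inputs
of \cite{FW} as well.

\subsection{Earlier work on lower deviations}

In the Schr\"oder case with finite variance, an estimate of Athreya and Ney
(1970) \cite{AN70} covers part of the range $k=o(c_n)$. A statement for the
whole range was made by Ney and Vidyashankar (2004) \cite{NV} and corrected in
\cite{FW}.

The proofs in \cite{FW} rest on Cram\'er transforms of $Z_n$. Bounds for their
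characteristic functions are combined with the concentration function
inequalities of Esseen and Kesten. The Schr\"oder part also uses the asymptotics
of $w$ at $0$ due to Biggins and Bingham (1993) \cite{BB}. The B\"ottcher part
needs a local central limit theorem which is uniform in the generation and in
the parameter of the transform. The multi-type extension by Tan (2025)
\cite{Tan} follows the same method.

Finer asymptotics in the B\"ottcher case, which we do not pursue, were found by
Fleischmann and Wachtel (2009) \cite{FW09}. M\"orters and Ortgiese (2008)
\cite{MO} gave simple probabilistic proofs of bounds for $\PP(W<\varepsilon)$
when $\EE Z_1\log Z_1<\infty$; these do not concern local probabilities.

\subsection{The result in the Schr\"oder case}

For $k\ge1$ let $a(k):=\min\{j\ge1:c_j\ge k\}$. By \eqref{cn},
\begin{equation}\label{ak}
1/m\le k/c_{a(k)}\le1 .
\end{equation}

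\begin{theorem}[\textbf{Schr\"oder case}, \cite{FW}]\label{T.S}
Let $\mu\le1$ and write $a=a(k)$. As $k\to\infty$, uniformly in $n\ge a$,
\begin{align}
\PP(Z_n=k)&=\frac{d}{m^{n-a}c_a}\,w\Bigl(\frac{k}{m^{n-a}c_a}\Bigr)
\bigl(1+o(1)\bigr)\qquad\text{if }k\equiv\mu,\label{S1}\\
\PP(0<Z_n\le k)&=\PP\Bigl(0<W<\frac{k}{m^{n-a}c_a}\Bigr)
\bigl(1+o(1)\bigr).\label{S2}
\end{align}
\end{theorem}

In particular, this applies to $k=k_n\to\infty$ with $k_n=o(c_n)$, since then
$n\ge a(k_n)$ for large $n$.

\subsection{The result in the B\"ottcher case}

Let $\Sigma$ be the set of all finite sums of numbers $j-\mu$ with $p_j>0$,
repetitions and the empty sum being allowed. The generators have greatest common
divisor $d$, so $\Sigma$ consists of all but finitely many non-negative
multiples of $d$. If $\xi_i$ are the offspring numbers in generation $n$, then
\[
Z_{n+1}-\mu^{n+1}=\mu(Z_n-\mu^n)+\sum_{i\le Z_n}(\xi_i-\mu).
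\]
By induction, therefore,
\begin{equation}\label{zero}
\PP(Z_n=k)=0\qquad\text{unless }k-\mu^n\in\Sigma .
\end{equation}

\begin{theorem}[\textbf{B\"ottcher case}, \cite{FW}]\label{T.B}
Let $\mu\ge2$. There are $B_1,B_2\in(0,\infty)$ with the following property. If
the integers $k_n\ge\mu^n$ satisfy $k_n=o(c_n)$, and
$b_n:=\min\{j\ge0:c_j\mu^{n-j}\ge2k_n\}$, then
\begin{equation}\label{B1}
-B_1\le\mu^{b_n-n}\log\PP(Z_n\le k_n)\le-B_2
\end{equation}
for all large $n$, and
\begin{equation}\label{B2}
-B_1\le\mu^{b_n-n}\log\bigl[c_n\PP(Z_n=k_n)\bigr]\le-B_2
\end{equation}
for all large $n$ with $k_n-\mu^n\in\Sigma$.
\end{theorem}

In \cite{FW}, the local bounds are asserted whenever $k_n\equiv\mu^n$. This
admits at most finitely many further values of $k_n-\mu^n$. For those,
\eqref{zero} shows that the upper bound is trivial and the lower bound is false.
So Theorem~\ref{T.B} and \eqref{zero} give the original assertion in every
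instance in which it is true. Exceptional values do occur.

\begin{example}[\textbf{An unattainable value}]
If the offspring law has support $\{2,4,5\}$, then $\mu=2$, $d=1$ and
$\Sigma=\{0,2,3,\dots\}$. The sequence $k_n=2^n+1$ is $o(c_n)$, but
$\PP(Z_n=k_n)=0$ for every $n$.\hfill$\Diamond$
\end{example}

\subsection{On the proofs}

We keep the frame of \cite{FW}. The process is split at generation $n-a(k)$ or
$n-b_n$. In the Schr\"oder case the result is compared with \eqref{branch}, and
in the B\"ottcher case lower bounds come from minimal growth up to the splitting
time. Our treatment of \eqref{S2} and \eqref{B1} is close to that in \cite{FW}
and, for \eqref{B1}, to \cite{MO}.

The main work in \cite{FW} is to bound $\PP_\ell(Z_n=k)$ from above and below,
uniformly in $\ell$ and $n$. This is where our proof differs. The upper bound,
Lemma~\ref{L.upper}, is propagated from the normal range by induction. The lower
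bound, Lemma~\ref{L.lower}, is an instance of the chaining argument familiar
from random walk and heat kernel estimates. Both need \eqref{LLT} for a single
ancestor only. No asymptotics of $w$ at $0$ are used, and $p_0>0$ requires no
separate treatment.

\section{Estimates for many ancestors}

The letter $C$ denotes finite constants which may differ between occurrences.
They never depend on the generation, on $k$, or on the number of ancestors.

\subsection{Derivatives of the iterates}

Put $g:=\gamma$ in the Schr\"oder case and $g:=1/m$ in the B\"ottcher case, so
that $0<g<1$ and $g\ge\gamma$. We recall a standard estimate.

\begin{lemma}[\textbf{Geometric decay}]\label{L.der}
For $s\in(q,1)$ we have $f_r'(s)\le C(s)\,g^r$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Let $\lambda:=(f(s)-q)/(s-q)<1$. By convexity,
$0\le f_i(s)-q\le\lambda^i(s-q)$. Hence
\[
f_r'(s)=\prod_{i<r}f'\bigl(f_i(s)\bigr)
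\le\prod_{i<r}\bigl(\gamma+f''(s)\lambda^i\bigr)
\le g^r\prod_{i\ge0}\bigl(1+g^{-1}f''(s)\lambda^i\bigr),
\]
and the last product converges.
\end{proof}

\subsection{A local upper bound}

Set
\[
\theta:=\sup_{a\ge1}\PP(Z_a\le c_a).
\]
Each of these probabilities is less than $1$, because $Z_a$ is not constant and
$\EE Z_a=m^a\ge c_a$. They converge to $\PP(W\le1)\in(q,1)$. Thus
\begin{equation}\label{theta}
q<\PP(W\le1)\le\theta<1 .
\end{equation}
The next lemma is the key to both theorems. A related bound,
$\PP_\ell(Z_n=k)\le C\ell/k$, is classical when $\EE Z_1\log Z_1<\infty$; see
Athreya and Ney (1972) \cite[Theorem~II.4.2]{AN72} and
\cite[Section~2.1]{FW06}. We do not use it.

\begin{lemma}[\textbf{Local upper bound}]\label{L.upper}
There is an $M<\infty$ such that
\begin{equation}\label{up}
k\,\PP_\ell(Z_a=k)\le M\ell\theta^{\ell-1},
\qquad a,\ell\ge1,\quad 1\le k\le c_a.
\end{equation}
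In the B\"ottcher case, moreover,
\begin{equation}\label{flat}
c_n\PP(Z_n=k)\le C,\qquad n\ge1,\quad 0\le k\le c_n.
\end{equation}
\end{lemma}

\begin{proof}
Put $M_a:=\max_{k\le c_a}k\,\PP(Z_a=k)$ and let $1\le k\le c_a$. Under
$\PP_\ell$ we have $Z_a=X_1+\dots+X_\ell$ with i.i.d.\ family sizes $X_i$. By
symmetry, $k\,\PP_\ell(Z_a=k)=\ell\,\EE_\ell[X_1;Z_a=k]$. Consequently,
\begin{equation}\label{sym}
\begin{split}
k\,\PP_\ell(Z_a=k)
&=\ell\sum_{j=1}^{k}j\,\PP(Z_a=j)\,\PP_{\ell-1}(Z_a=k-j)\\
&\le\ell M_a\,\PP_{\ell-1}(Z_a\le c_a)\ \le\ M_a\,\ell\theta^{\ell-1}.
\end{split}
\end{equation}
The last step holds because a total of at most $c_a$ forces each of the
$\ell-1$ families to have size at most $c_a$. Averaging over $\ell$ with the
weights $\PP(Z_r=\ell)$ gives
\begin{equation}\label{avg}
k\,\PP(Z_{a+r}=k)\le M_a\,f_r'(\theta),\qquad r\ge0,\quad 1\le k\le c_a.
\end{equation}

By Lemma~\ref{L.der} we can fix $R\ge1$ with $f_R'(\theta)\le1$. Consider
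$k\,\PP(Z_{a+R}=k)$. If $k\le c_a$, it is at most $M_a$ by \eqref{avg}. If
$c_a<k\le c_{a+R}$, then $k/c_{a+R}$ lies in the fixed interval $[m^{-R},1]$,
and \eqref{LLT} with $\ell=1$ bounds it by a constant $C$ independent of $a$.
Hence
\[
M_{a+R}\le\max\{M_a,C\},\qquad a\ge1 .
\]
So $M:=\sup_aM_a\le\max\{M_1,\dots,M_R,C\}$ is finite, and \eqref{sym} yields
\eqref{up}.

In the B\"ottcher case $\PP(Z_n=0)=0$. For $1\le k\le c_n$ take $a=a(k)$ and
$r=n-a\ge0$. Then $c_n\le m^{r+1}k$ by \eqref{cn} and \eqref{ak}. Thus
\eqref{avg} gives $c_n\PP(Z_n=k)\le Mm^{r+1}f_r'(\theta)$, which is bounded by
Lemma~\ref{L.der}.
\end{proof}

\subsection{Two estimates for the B\"ottcher case}

In this subsection $\mu\ge2$, so that $m>2$.

\begin{lemma}[\textbf{Exponential bound}]\label{L.exp}
There is a $\rho\in(0,1)$ such that
$\PP_\ell\bigl(Z_b\le\tfrac23\ell c_b\bigr)\le\rho^\ell$ for all $b,\ell\ge1$.
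\end{lemma}

\begin{proof}
First, $\EE W\ge1$. Indeed, if $\EE W$ is finite, \eqref{branch} gives
\[
\EE[W\mid Z_0,\dots,Z_r]=m^{-r}Z_r\,\EE W\le c_r^{-1}Z_r\,\EE W,
\]
and letting $r\to\infty$ we get $W\le W\,\EE W$ a.s.

Choose $K$ with $\EE\min\{W,K\}>3/4$. By bounded convergence,
$\EE\min\{Z_b/c_b,K\}>3/4$ for all but finitely many $b$. Since
$\EE Z_b/c_b\ge1$, we can enlarge $K$ so that this holds for every $b$.
Hoeffding's inequality \cite{Ho} states that a sum of $\ell$ independent
$[0,K]$-valued variables falls at least $\ell t$ below its mean with probability
at most $\exp(-2\ell t^2/K^2)$. Apply it with $t=1/12$ to the variables
$\min\{X_i/c_b,K\}$, where the $X_i$ are the $\ell$ family sizes at time $b$.
\end{proof}

\begin{lemma}[\textbf{Local lower bound}]\label{L.lower}
There are $\delta\in(0,1)$ and $b_0\ge1$ such that
\[
c_b\,\PP_\ell(Z_b=k)\ge\delta^\ell
\]
whenever $b\ge b_0$, $\ell\ge1$, $k\equiv\ell\mu^b$ and
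$c_b/m\le k/\ell\le c_b/2$.
\end{lemma}

\begin{proof}
By \eqref{LLT} and the positivity of $w$, there are $\eta\in(0,1)$ and $b_0$
such that for $b\ge b_0$ we have $c_b\ge3md$ and
\begin{equation}\label{step}
\PP(Z_b=j)\ge\eta/c_b\qquad\text{if }j\equiv\mu^b
\text{ and }c_b/(3m)\le j\le c_b.
\end{equation}
Put $y:=k/\ell$. Consider all integer paths $0=s_0,s_1,\dots,s_\ell=k$ with
\[
s_i\equiv i\mu^b\quad\text{and}\quad|s_i-iy|\le y/3,\qquad0\le i\le\ell .
\]
Each of $s_1,\dots,s_{\ell-1}$ can be chosen freely among at least
$\lfloor2y/(3d)\rfloor\ge c_b/(3md)$ values. Every increment is congruent to
$\mu^b$ and lies in $[y/3,5y/3]$, so \eqref{step} applies to it. Hence the
partial sums of the $\ell$ family sizes follow any given one of these paths with
probability at least $(\eta/c_b)^\ell$. Summing over the paths,
\[
\PP_\ell(Z_b=k)\ge\Bigl(\frac{c_b}{3md}\Bigr)^{\ell-1}
\Bigl(\frac{\eta}{c_b}\Bigr)^{\ell}
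\ge\frac1{c_b}\Bigl(\frac{\eta}{3md}\Bigr)^{\ell}.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Schr\"oder case (proof of Theorem~\ref{T.S})}

Write $a=a(k)$, $r=n-a$ and $x=k/c_a\in[1/m,1]$. Here $a$ and $x$ depend on $k$
only, and $a\to\infty$ as $k\to\infty$. Fix $s\in(\theta,1)$. Let $\Lambda$ be
the set of all $\ell\ge1$ such that $\PP(Z_j=\ell)>0$ for some $j\ge0$.

\medskip\noindent\emph{Step $1^\circ$} (\emph{Proof of} \eqref{S1}).
By \eqref{up}, $c_j\PP_\ell(Z_j=i)\le mM\ell\theta^{\ell-1}$ whenever $j\ge1$
and $c_j/m\le i\le c_j$. Letting $j\to\infty$ and using \eqref{LLT}, we see that
$d\,w_\ell$ obeys the same bound on $[1/m,1]$. The Markov property and
\eqref{branch} give
\begin{align}
\PP(Z_n=k)&=\sum_{\ell\in\Lambda}\PP(Z_r=\ell)\,\PP_\ell(Z_a=k),\label{dec1}\\
m^{-r}w(m^{-r}x)&=\sum_{\ell\in\Lambda}\PP(Z_r=\ell)\,w_\ell(x).\label{dec2}
\end{align}
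The identity of densities \eqref{dec2} holds at every point of $[1/m,1]$,
because the series converges uniformly there, so that both sides are continuous.

We compare the two sums term by term. Let $k\equiv\mu$ and put
\[
\Delta_k(\ell):=\bigl|c_a\PP_\ell(Z_a=k)-d\,w_\ell(x)\bigr|
\le mM\ell\theta^{\ell-1}.
\]
For $\ell\in\Lambda$ we have $k\equiv\ell\mu^a$: this is clear if $\mu=0$, and
if $\mu=1$ then $\ell\equiv1$. So \eqref{LLT} shows that $\Delta_k(\ell)\to0$
for each fixed $\ell\in\Lambda$. Since $\theta<s$, it follows that
\[
\varepsilon_k:=\sup_{\ell\in\Lambda}\frac{\Delta_k(\ell)}{\ell s^{\ell-1}}
\longrightarrow0\qquad\text{as }k\to\infty .
\]
By \eqref{dec1}, \eqref{dec2} and Lemma~\ref{L.der},
\begin{equation}\label{err}
\bigl|c_a\PP(Z_n=k)-d\,m^{-r}w(m^{-r}x)\bigr|
\le\varepsilon_kf_r'(s)\le C\varepsilon_k\gamma^r .
\end{equation}
On the other hand, inserting \eqref{wl} into \eqref{dec2} gives
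\begin{equation}\label{main}
m^{-r}w(m^{-r}x)\ge f_r'(q)\,w(x)\ge\gamma^r\min_{[1/m,1]}w .
\end{equation}
Dividing \eqref{err} by \eqref{main} proves \eqref{S1}, with a relative error
$O(\varepsilon_k)$ uniformly in $r$.

\medskip\noindent\emph{Step $2^\circ$} (\emph{Proof of} \eqref{S2}).
Now let $k$ be arbitrary and define instead
\[
\Delta_k(\ell):=\bigl|\PP_\ell(0<Z_a\le k)-\PP_\ell(0<W<x)\bigr| .
\]
Both probabilities are at most $\theta^\ell$, by the definition of $\theta$ and
\eqref{theta}. Also $\Delta_k(\ell)\to0$ for fixed $\ell$. Indeed,
$\PP_\ell(Z_a=0)\to q^\ell$, and the distribution functions of $Z_a/c_a$
converge uniformly on $[1/m,1]$, their limit being continuous there. So again
$\varepsilon_k\to0$, and the Markov property and \eqref{branch} give
\[
\bigl|\PP(0<Z_n\le k)-\PP(0<W<m^{-r}x)\bigr|
\le\sum_{\ell\in\Lambda}\PP(Z_r=\ell)\,\Delta_k(\ell)
\le C\varepsilon_k\gamma^r .
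\]
By \eqref{branch} and \eqref{wl}, $\PP(0<W<m^{-r}x)\ge\gamma^r\,\PP(0<W<1/m)$.
This proves \eqref{S2}.\qed

\subsection{B\"ottcher case (proof of Theorem~\ref{T.B})}

Write $k=k_n$, $b=b_n$, $r=n-b$ and $N=\mu^r$. For each fixed $j$ and all large
$n$ we have $c_{n-j}\mu^j\ge m^{-j}c_n\ge2k$, so $r\to\infty$. Further, $b\ge1$
because $\mu^n<2k$. The definition of $b$ then gives
$c_bN\ge2k>c_{b-1}\mu N\ge2c_bN/m$, that is,
\begin{equation}\label{window}
c_b/m\le k/N\le c_b/2 .
\end{equation}
We have to show that $\PP(Z_n\le k)$ and $c_n\PP(Z_n=k)$ lie between
$e^{-B_1N}$ and $e^{-B_2N}$. For every $j\ge0$,
\begin{equation}\label{min}
Z_j\ge\mu^j\quad\text{and}\quad
\PP(Z_j=\mu^j)=p_\mu^{1+\mu+\dots+\mu^{j-1}}\ge p_\mu^{\mu^j}.
\end{equation}

\medskip\noindent\emph{Step $1^\circ$} (\emph{Upper bounds}).
Let $n$ be so large that $N\ge4$, and let $\ell\ge N$. Then
$k\le\ell c_b/2\le\frac23(\ell-1)c_b$. Lemma~\ref{L.exp} gives
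$\PP_\ell(Z_b\le k)\le\rho^\ell$. If $\ell$ families have total size $k$, one of
them has size at most $c_b$. So \eqref{flat} and Lemma~\ref{L.exp} also give
\[
c_b\PP_\ell(Z_b=k)
\le\ell\sum_{j\le c_b}c_b\PP(Z_b=j)\,\PP_{\ell-1}(Z_b=k-j)
\le C\ell\rho^{\ell-1}\le C\rho^{\ell/2}.
\]
Average both bounds over $\ell=Z_r\ge N$ and use $c_n\le m^rc_b$ to obtain
\[
\PP(Z_n\le k)\le\rho^N,\qquad c_n\PP(Z_n=k)\le Cm^r\rho^{N/2}.
\]
As $r=o(N)$, both upper bounds hold with $B_2=\frac13\log(1/\rho)$.

\medskip\noindent\emph{Step $2^\circ$} (\emph{Lower bounds}).
The number
\[
\kappa:=\inf_{j\ge1}\PP\bigl(Z_j\le\max\{\mu^j,c_j/m\}\bigr)
\]
is positive: each term is positive by \eqref{min}, and the lower limit of the
terms is at least $\PP(W\le1/m)>0$. Since $k/N\ge\max\{\mu^b,c_b/m\}$,
\begin{equation}\label{low1}
\PP(Z_n\le k)\ge\PP(Z_r=N)\,\PP(Z_b\le k/N)^N\ge(p_\mu\kappa)^N .
\end{equation}
From now on let $k-\mu^n\in\Sigma$, so that $k\equiv N\mu^b$. If $b\ge b_0$,
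then by \eqref{window}, \eqref{min} and Lemma~\ref{L.lower},
\begin{equation}\label{low2}
c_n\PP(Z_n=k)\ge\PP(Z_r=N)\,c_b\PP_N(Z_b=k)\ge(p_\mu\delta)^N .
\end{equation}

\medskip\noindent\emph{Step $3^\circ$} (\emph{The local lower bound for
$b<b_0$}).
Here $k\le c_{b_0}\mu^n$ by \eqref{window}, and we assemble $k$ from family
sizes in a fixed finite set. Fix $\nu>\mu$ with $p_\nu>0$, and then $t\ge b_0$
such that
\[
D:=\nu^t-\mu^t\ge2c_{b_0}\mu^t .
\]
Note that $D\equiv0$. Let $n\ge t$ and put $L:=\mu^{n-t}\le N$.

Write $k-\mu^n=uD+v$ with $v\in\Sigma$ and the integer $u\ge0$ as large as
possible. Then $u\le k/D\le L/2$. Moreover $v-D\notin\Sigma$. Since $\Sigma$
contains all large multiples of $d$, this forces $v\le v_0$ for a constant $v_0$
independent of $n$ and $k$. Thus $v$ is a sum of at most $v_0$ numbers $j-\mu$
with $p_j>0$ and $\mu<j\le\mu+v_0$. As soon as $L\ge2v_0$, it follows that
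$k=L\mu^t+uD+v$ is a sum of exactly $L$ elements of the finite set
\[
F:=\{\nu^t\}\cup\{\mu^t+j-\mu:\ p_j>0,\ \mu\le j\le\mu+v_0\}.
\]

Each element of $F$ is a possible value of $Z_t$. For $\nu^t$, let everyone have
$\nu$ children. For $\mu^t+j-\mu$, let one individual of generation $t-1$ have
$j$ children and everyone else $\mu$. Hence
$\sigma:=\min_{i\in F}\PP(Z_t=i)>0$, and by \eqref{min},
\begin{equation}\label{low3}
c_n\PP(Z_n=k)\ge\PP(Z_{n-t}=L)\,\PP_L(Z_t=k)
\ge(p_\mu\sigma)^L\ge(p_\mu\sigma)^N .
\end{equation}
By \eqref{low1}, \eqref{low2} and \eqref{low3}, the lower bounds hold with
$B_1=-\log\bigl(p_\mu\min\{\kappa,\delta,\sigma\}\bigr)$.\qed

\begin{thebibliography}{99}

\bibitem{AH} S.~Asmussen and H.~Hering.
\emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{AN70} K.~B. Athreya and P.~E. Ney.
The local limit theorem and some related aspects of super-critical branching
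processes. \emph{Trans. Amer. Math. Soc.}, 152:233--251, 1970.

\bibitem{AN72} K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}. Springer, Berlin, 1972.

\bibitem{BB} J.~D. Biggins and N.~H. Bingham.
Large deviations in the supercritical branching process.
\emph{Adv. Appl. Probab.}, 25:757--772, 1993.

\bibitem{DS} S.~Dubuc and E.~Seneta.
The local limit theorem for the Galton-Watson process.
\emph{Ann. Probab.}, 4:490--496, 1976.

\bibitem{FW06} K.~Fleischmann and V.~Wachtel.
Large deviations for sums defined on a Galton-Watson process.
arXiv:math/0605617, 2006.

\bibitem{FW} K.~Fleischmann and V.~Wachtel.
Lower deviation probabilities for supercritical Galton-Watson processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 43:233--255, 2007.
arXiv:math/0505683.

\bibitem{FW09} K.~Fleischmann and V.~Wachtel.
On the left tail asymptotics for the limit law of supercritical Galton-Watson
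processes in the B\"ottcher case.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 45:201--225, 2009.

\bibitem{Ho} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{MO} P.~M\"orters and M.~Ortgiese.
Small value probabilities via the branching tree heuristic.
\emph{Bernoulli}, 14:277--299, 2008. arXiv:0710.3493.

\bibitem{NV} P.~E. Ney and A.~N. Vidyashankar.
Local limit theory and large deviations for supercritical branching processes.
\emph{Ann. Appl. Probab.}, 14:1135--1166, 2004.

\bibitem{Tan} J.~Tan.
Lower deviation probabilities for supercritical multi-type Galton-Watson
processes. arXiv:2506.23647, 2025.

\end{thebibliography}
\end{document}
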